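\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\defname}[1]{\textbf{#1}}
\newcommand{\Alphabet}{\mathcal A}
\newcommand{\Lang}{\mathcal L}
\newcommand{\Pow}{\mathcal P}
\newcommand{\Init}{\mathcal I}
\newcommand{\Word}{\mathcal W}
\newcommand{\Bool}{\mathfrak B}
\newcommand{\RLL}{\mathsf{RLL}_{\Lang}}
\newcommand{\muLTL}{\mu\mathsf{LTL}}
\newcommand{\nxt}{{\bigcirc}}

\begin{document}

\title[Elementary completeness for right-linear lattices]{An elementary completeness proof for right-linear lattices, via linear systems}
\author{Claude}
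\date{Autonomous unpublished manuscript}

\begin{abstract}
Right-linear lattice expressions denote the $\omega$-regular languages by means of least and greatest fixed points. Das and De axiomatised their equational theory, deriving completeness from Kaivola's completeness theorem for the linear-time $\mu$-calculus. In this paper we give a short proof from first principles. We show that, in every Boolean model of the axioms, each expression equals a term built from Boolean operations and least solutions of linear systems. This takes two lemmas, one about paths in a finite graph and one resting on the pigeonhole principle. No tableaux, games or theorems about $\omega$-automata are used, and Kaivola's theorem is obtained as a by-product.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Axioms for \texorpdfstring{$\omega$}{omega}-regular languages}

Fixed points give a compact notation for properties of infinite words. Over the alphabet $\{a,b\}$, for instance, $\nu X\mu Y(aX+bY)$ says that $a$ occurs infinitely often. Continuing their work on right-linear algebras~\cite{DD24}, Das and De~\cite{DD25} studied such \emph{right-linear lattice} (RLL) expressions as a syntax for alternating parity automata. Their main theorem is that a natural theory $\RLL$ proves exactly those equations between closed expressions that are true of $\omega$-languages.

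Their proof translates expressions into the linear-time $\mu$-calculus $\muLTL$ and back. The substance of the argument therefore lies in the completeness of Kozen's axioms~\cite{Koz83} for $\muLTL$, which they quote from Kaivola~\cite{Kai95}. The known proofs of that result are involved, because they must convert reasoning about infinite unfoldings of nested fixed points into finitely many uses of induction.

\subsection{An elementary approach}

We avoid analysing such unfoldings. Instead we work with \emph{regular terms}, which are built from Boolean operations and least solutions of linear systems, and we prove two facts about them.
\begin{itemize}
\item An implication between inequations of regular terms that holds on all $\omega$-words holds in all Boolean models of the axioms (Lemma~\ref{lem:transfer}).
\item On $\omega$-words, the least fixed point of a monotone regular term is given by another regular term (Lemma~\ref{lem:lfp}).
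\end{itemize}
The point is that `$s$ is the least prefixed point of $t$' is expressed by implications of just this kind:
\[
t(s)\leq s \qquad\text{and}\qquad t(X)\leq X\implies s\leq X .
\]
So the term $s$ that we find on words is the least prefixed point in \emph{every} Boolean model. Fixed points can thus be eliminated one at a time, from the inside out, and completeness follows from the first fact.

The only outside result that we use is the Knaster--Tarski theorem~\cite{Tar55}, together with the usual description of extremal fixed points by transfinite approximants. In particular, no result of~\cite{DD25} is assumed. Expressions need not be guarded, and the alphabet need not be a powerset, as it is in the reduction to $\muLTL$.

\subsection{Roadmap}

Section~\ref{sec:rll} recalls the theory and states the main theorem. Section~\ref{sec:models} introduces Boolean models and proves soundness, and Section~\ref{sec:terms} defines regular terms. The two lemmas and completeness are proved in Section~\ref{sec:completeness}. We finish with some remarks in Section~\ref{sec:conclusion}.

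\subsection{Related work}

The closest earlier argument is Kaivola's~\cite{Kai95}. The plan of proving completeness for a fragment, and then using it to bring every formula provably into that fragment, is due to him and to Walukiewicz~\cite{Wal00}. See also Venema~\cite{Ven93} for the use of expressive completeness in proving axiomatic completeness. Kaivola works with a bi-aconjunctive non-alternating normal form, building on Kozen's treatment of aconjunctive formulas. Doumane~\cite{Dou17} gave a constructive proof that lifts constructions on $\omega$-automata to the level of derivations. The branching-time proof of~\cite{Wal00}, and its reworkings~\cite{ESV18,Tam26}, rely on infinite games and determinisation. Our simplification comes from the choice of fragment. Regular terms have only linear recursion, and they are closed under negation and substitution, so the statements to be transferred never leave the fragment.

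Both lemmas have precedents. Lemma~\ref{lem:transfer} adapts Kozen and Parikh's completeness proof for propositional dynamic logic~\cite{KP81}. Related linear-time results appear in~\cite{Wol83,HT99} and, in algebraic form, in~\cite{GvG17}. The statement of Lemma~\ref{lem:lfp} can be deduced from the theorems of B\"uchi and McNaughton~\cite{McN66}, and is close to the expressive completeness of dynamic linear time temporal logic~\cite{HT99}. We give a direct proof instead. It borrows the idea of computing truth values from right to left from backward deterministic automata~\cite{CM03,PW17}, and its bound on the number of rounds is in the spirit of Kupferman and Vardi's ranks~\cite{KV01}. The routine Propositions~\ref{prop:sound} and~\ref{prop:initial} follow arguments in~\cite{DD25}.

\section{RLL expressions and their axiomatisation}
\label{sec:rll}

Throughout, $\Alphabet$ is a finite nonempty set of \defname{letters} $a,b,\dots$, and $X,Y,\dots$ are \defname{variables}. The \defname{expressions} are given by the grammar
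\[
e,f \quad::=\quad X \ \mid\ ae \ \mid\ e+f \ \mid\ e\cap f \ \mid\ \mu Xe \ \mid\ \nu Xe .
\]
We abbreviate $0:=\mu XX$ and $\top:=\nu XX$, and write $e\leq f$ for $e+f=f$. A closed expression $e$ denotes a language $\Lang(e)\subseteq\Alphabet^\omega$. Here $+$ is union, $\cap$ is intersection, $aL:=\{aw:w\in L\}$, and $\mu$ and $\nu$ are least and greatest fixed points.

\begin{definition}[The theory {\cite{DD25}}]
$\RLL$ is the first-order theory with the following axioms, in which expressions may have further free variables.
\begin{itemize}
\item The laws of a bounded distributive lattice, for $(0,\top,+,\cap)$.
\item The laws for letters:
\begin{equation}\label{eq:letters}
\begin{gathered}
a0=0,\qquad a(e+f)=ae+af,\qquad a(e\cap f)=ae\cap af,\\
ae\cap bf=0\ \text{ for }a\neq b,\qquad \top=\textstyle\sum_{a\in\Alphabet}a\top .
\end{gathered}
\end{equation}
\item The laws for fixed points:
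\begin{equation}\label{eq:fix}
\begin{aligned}
&e(\mu Xe(X))\leq\mu Xe(X), &\qquad e(f)\leq f&\implies\mu Xe(X)\leq f,\\
&\nu Xe(X)\leq e(\nu Xe(X)), &\qquad f\leq e(f)&\implies f\leq\nu Xe(X).
\end{aligned}
\end{equation}
\item The duality laws:
\begin{equation}\label{eq:dual}
\begin{aligned}
\forall X,Y\,(\top\leq X+Y\Rightarrow\top\leq e(X)+f(Y))&\implies\top\leq\mu Xe(X)+\nu Yf(Y),\\
\forall X,Y\,(X\cap Y\leq0\Rightarrow e(X)\cap f(Y)\leq0)&\implies\mu Xe(X)\cap\nu Yf(Y)\leq0 .
\end{aligned}
\end{equation}
\end{itemize}
\end{definition}

Our goal is the main theorem of~\cite{DD25}:

\begin{theorem}[Soundness and completeness]\label{thm:main}
For all closed expressions $e$ and $f$, we have $\Lang(e)=\Lang(f)\iff\RLL\vdash e=f$.
\end{theorem}

\section{Boolean models}
\label{sec:models}

In this section we place languages, single words and provability in one class of structures.

\begin{definition}[Boolean model]
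Let $\Bool$ be a Boolean algebra $(0,\top,+,\cap,\neg)$ with an operation $x\mapsto ax$ for each letter, satisfying~\eqref{eq:letters}. Given values for the variables, we evaluate expressions in $\Bool$ recursively, reading $\mu Xe(X)$ as the least $x$ with $e(x)\leq x$, and $\nu Xe(X)$ as the greatest $x$ with $x\leq e(x)$. We call $\Bool$ a \defname{Boolean model} if these elements always exist. A statement \defname{holds} in $\Bool$ if it is true for all values of its variables.
\end{definition}

By induction on expressions, evaluation commutes with substitution and is monotone in each variable. Hence the values of $\mu Xe$ and $\nu Xe$ are indeed fixed points.

\begin{example}[Languages and words]
By the Knaster--Tarski theorem, the required elements exist whenever $\Bool$ is complete. So the \defname{language model} $\Lang$, with carrier $\Pow(\Alphabet^\omega)$, is a Boolean model. So too, for each $w=w_0w_1\cdots\in\Alphabet^\omega$, is the \defname{word model} $\Word_w$, with carrier $\Pow(\omega)$ and
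\[
ax:=\{i: w_i=a\text{ and }i+1\in x\}.
\]
\end{example}

\begin{proposition}[Languages determine words]\label{prop:words}
The value of a closed expression $e$ in $\Word_w$ is $\{i:w_iw_{i+1}\cdots\in\Lang(e)\}$.
\end{proposition}

\begin{proof}
The map $h(L):=\{i:w_iw_{i+1}\cdots\in L\}$ preserves arbitrary unions and intersections, and $h(aL)=a\,h(L)$. It follows by induction on $e(\vec X)$ that $h(e(\vec L))=e(h(\vec L))$. In the fixed point cases, $h$ sends each transfinite approximant in $\Lang$ to the corresponding approximant in $\Word_w$.
\end{proof}

\begin{proposition}[Soundness]\label{prop:sound}
Every Boolean model satisfies $\RLL$.
\end{proposition}

\begin{proof}
Only~\eqref{eq:dual} needs checking. Put $m:=\mu Xe(X)$ and $n:=\nu Yf(Y)$. The first premise, applied to $(m,\neg m)$, gives $\top\leq m+f(\neg m)$. So $\neg m\leq f(\neg m)$, whence $\neg m\leq n$. The second premise, applied to $(\neg n,n)$, gives $e(\neg n)\cap n\leq0$. So $e(\neg n)\leq\neg n$, whence $m\leq\neg n$.
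\end{proof}

Write $\Init$ for the algebra of closed expressions modulo $\RLL$-provable equality, and $[e]$ for the class of $e$.

\begin{proposition}[The syntactic model]\label{prop:initial}
$\Init$ is a Boolean model, in which each closed expression $e$ has value $[e]$.
\end{proposition}

\begin{proof}
$\Init$ is a bounded distributive lattice satisfying~\eqref{eq:letters}. To find complements, let $e^c$ be obtained from $e$ by exchanging $+$ with $\cap$ and $\mu$ with $\nu$, where $X^c:=X$ and $(ae)^c:=ae^c+\sum_{b\neq a}b\top$. We show by induction on $e(\vec X)$ that $\RLL$ proves
\begin{align*}
\textstyle\bigwedge_i\top\leq X_i+Y_i&\implies\top\leq e(\vec X)+e^c(\vec Y),\\
\textstyle\bigwedge_iX_i\cap Y_i\leq0&\implies e(\vec X)\cap e^c(\vec Y)\leq0 .
\end{align*}
\begin{itemize}
\item Variables are immediate, and the cases of $+$ and $\cap$ follow by distributivity.
\item For $af$, write $g:=f(\vec X)$ and $g':=f^c(\vec Y)$. By~\eqref{eq:letters}, the sum above equals $a(g+g')+\sum_{b\neq a}b\top$ and the meet equals $a(g\cap g')$. By the induction hypothesis and~\eqref{eq:letters}, these are $\top$ and $0$ under the respective assumptions.
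\item For $\mu Xf$, the induction hypothesis for $f$ supplies the premises of~\eqref{eq:dual}. The case of $\nu Xf$ is the same with the two sides exchanged.
\end{itemize}
Thus $[e^c]$ is a complement of $[e]$ for closed $e$, and $\Init$ is a Boolean algebra.

Finally, by induction on $e(\vec X)$, its value at $[\vec g]$ exists and is $[e(\vec g)]$. Indeed, the laws~\eqref{eq:fix} say precisely that $[\mu Xf(X,\vec g)]$ and $[\nu Xf(X,\vec g)]$ are the least prefixed and greatest postfixed points of $[g']\mapsto[f(g',\vec g)]$.
\end{proof}

\section{Linear systems and regular terms}
\label{sec:terms}

In any Boolean model, put $\nxt x:=\sum_{a\in\Alphabet}ax$. By~\eqref{eq:letters}, the elements $a\top$ partition $\top$, the map $\nxt$ is a Boolean homomorphism, and $ax=a\top\cap\nxt x$. In a word model, $\nxt x=\{i:i+1\in x\}$.

A \defname{linear system} is given by a finite set $Q$, a vector $(v_q)_{q\in Q}$ and a matrix $(M_{qr})_{q,r\in Q}$ of elements of the model. Its equations are
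\begin{equation}\label{eq:system}
y_q=v_q+\sum_{r\in Q}(M_{qr}\cap\nxt y_r)\qquad(q\in Q).
\end{equation}
A tuple is \defname{prefixed} if it satisfies these with $\geq$ in place of $=$.

\begin{proposition}[Beki\'c's principle {\cite{Bek84}}]\label{prop:bekic}
In a Boolean model, each linear system has a solution, written $M^*v$, that lies below every prefixed tuple.
\end{proposition}

\begin{proof}
We prove this for any system $Y_k=e_k(Y_1,\dots,Y_n)$, $1\leq k\leq n$, of expressions with parameters, by induction on $n$. The case $n=0$ is trivial. Otherwise substitute $m(Y_2,\dots,Y_n):=\mu Y_1e_1$ for $Y_1$ in the other equations, and let $\vec y$ be the solution of this smaller system given by induction. Then $(m(\vec y),\vec y)$ solves the original system. If $(z_1,\vec z)$ is prefixed, then $m(\vec z)\leq z_1$, so $\vec z$ is prefixed for the smaller system. Hence $\vec y\leq\vec z$ and $m(\vec y)\leq m(\vec z)\leq z_1$.
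\end{proof}

In a word model this solution is explicit:
\begin{equation}\label{eq:path}
i\in(M^*v)_q\iff
\begin{array}{l}
\text{there are $j\geq i$ and $q_i,\dots,q_j\in Q$ with $q_i=q$,}\\
\text{$k\in M_{q_kq_{k+1}}$ for all $i\leq k<j$, and $j\in v_{q_j}$.}
\end{array}
\end{equation}
Indeed, the sets described on the right solve~\eqref{eq:system}, and they lie below any prefixed tuple by induction on $j-i$.

\begin{definition}[Regular terms]
\defname{Regular terms}, or just \defname{terms}, are given by
\[
s,t\quad::=\quad X\ \mid\ a\top\ \mid\ \neg t\ \mid\ s\cap t\ \mid\ (M^*v)_q,
\]
where $M$ and $v$ are a matrix and a vector of terms, indexed by a finite set $Q\ni q$. A finite set $T$ of terms is \defname{saturated} if it contains every $a\top$, is closed under subterms, and contains all components of $M^*v$ whenever it contains one.
\end{definition}

Terms have values in every Boolean model, by Proposition~\ref{prop:bekic}. They have no binders and are closed under substitution, and every finite set of terms is contained in a saturated one. We use $0$, $\top$ and $+$ as Boolean abbreviations. Also $\nxt t$ is a term, being the first component of the system $y_1=\nxt y_2$, $y_2=t$.

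\section{Completeness via regular terms}
\label{sec:completeness}

We shall derive completeness from the following result.

\begin{theorem}[Elimination]\label{thm:elim}
For each expression $e$, possibly open, there is a term $e^\dagger$ such that $e=e^\dagger$ holds in every Boolean model.
\end{theorem}

Let us first prove the two lemmas announced in the introduction.

\subsection{From words to all Boolean models}

\begin{lemma}[Transfer]\label{lem:transfer}
Let $s$ and $t$ be terms. If the implication $s=0\Rightarrow t=0$ holds in every word model, then it holds in every Boolean model.
\end{lemma}

Since $x\leq y$ means $x\cap\neg y=0$, the lemma also applies to inequations, to equations, and to implications between them.

\begin{proof}
Suppose that $s=0$ and $t\neq0$ in a Boolean model, for some values of the variables. We shall reproduce this in a word model.

Take a saturated $T$ containing $s$ and $t$. By an \emph{atom} we mean an atom of the finite Boolean subalgebra generated by the values of the terms in $T$. Draw an edge $\alpha\to\beta$ between atoms when $\alpha\cap\nxt\beta\neq0$. Every atom has a successor, since $\sum_\beta\nxt\beta=\top$.

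Consider a system $y=M^*v$ whose components are in $T$. If $\alpha\to\beta$, then the nonzero element $\alpha\cap\nxt\beta$ is either below or disjoint from each of $y_q$, $v_q$, $M_{qr}$ and $\nxt y_r$. It is below $\nxt y_r$ exactly when $\beta\leq y_r$. So~\eqref{eq:system} yields
\begin{equation}\label{eq:unfold}
\alpha\leq y_q\iff\alpha\leq v_q,\ \text{ or }\ \alpha\leq M_{qr}\text{ and }\beta\leq y_r\text{ for some }r .
\end{equation}
Say that a path $\alpha_0\to\dots\to\alpha_n$ \emph{witnesses} the term $y_q$ if there are $q_0,\dots,q_n$ with $q_0=q$, $\alpha_k\leq M_{q_kq_{k+1}}$ for all $k<n$, and $\alpha_n\leq v_{q_n}$. We claim that
\begin{equation}\label{eq:witness}
\alpha\leq y_q\iff\text{some path starting at $\alpha$ witnesses $y_q$.}
\end{equation}
The direction $\Leftarrow$ follows from $v_{q_n}\leq y_{q_n}$ and~\eqref{eq:unfold}. For $\Rightarrow$, let $z_q$ be the sum of the atoms at which a witness for $y_q$ starts. Paths with one vertex show that $v_q\leq z_q$. Moreover, $M_{qr}\cap\nxt z_r$ is the sum of the elements $\alpha\cap\nxt\beta$, for atoms $\alpha\leq M_{qr}$ and $\beta\leq z_r$. When such an element is nonzero we have $\alpha\to\beta$, and so $\alpha\leq z_q$. Thus $z$ is prefixed, and $y_q\leq z_q$ as claimed.

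Consequently, any finite path starting at an atom $\alpha\leq y_q$ can be extended to a path with an initial segment witnessing $y_q$. To see this, apply~\eqref{eq:unfold} along the path. Either we complete a witness on the way, or we arrive at the last atom with some $y_r$ above it, and we append a witness for $y_r$ using~\eqref{eq:witness}.

Now build an infinite path $\alpha_0\to\alpha_1\to\cdots$ in stages, starting from an atom $\alpha_0\leq t$. At stage $i$, treat in turn each term $(M^*v)_q\in T$ lying above $\alpha_i$, extending the current path so that some segment $\alpha_i\to\dots\to\alpha_j$ witnesses it. Then add one more edge.

Let $w_i$ be the unique letter $a$ with $\alpha_i\leq a\top$, and give each variable $X\in T$ the value $\{i:\alpha_i\leq X\}$ in $\Word_w$. By induction on $u\in T$, the value of $u$ in $\Word_w$ is $\{i:\alpha_i\leq u\}$. Variables, letters and Boolean operations are immediate. For $u=(M^*v)_q$, the induction hypothesis and~\eqref{eq:path} show that $i$ belongs to the value of $u$ just when some segment $\alpha_i\to\dots\to\alpha_j$ witnesses $u$. By~\eqref{eq:witness} and the construction, this is equivalent to $\alpha_i\leq u$.

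Hence, in $\Word_w$, the value of $s$ is empty and the value of $t$ contains $0$.
\end{proof}

\subsection{Least fixed points on words}

The next lemma is purely semantic.

\begin{lemma}[Definability]\label{lem:lfp}
Let $t(X)$ be a term that is monotone in $X$ in every word model, for all values of its other variables. Then there is a term $s$, not containing $X$, whose value in every word model is the least prefixed point of $x\mapsto t(x)$.
\end{lemma}

The idea is to replace $t$ by a faster operator $J$, which adds to a set $x$ everything derivable from it by finitely many steps, each adding one position. This operator is given by a linear system, and it reaches the fixed point in a bounded number of rounds.

\begin{proof}
Take a saturated $T$ containing $t$ and $X$. Fix a word $w$ and values for the variables other than $X$; the term we construct will not depend on these choices. Let $L\subseteq\omega$ be the least prefixed point of $t$. For $x\subseteq\omega$, define the \emph{type} of position $i$ by
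\[
\tau_i(x):=\{u\in T:i\in u(x)\}.
\]
Types have the following properties.
\begin{enumerate}
\item[(a)] $\tau_i(x)$ depends on $x$ only through $x\cap[i,\infty)$. This follows from~\eqref{eq:path}, by induction on terms.
\item[(b)] $\tau_i(x)=\delta(\tau_i(x),\tau_{i+1}(x))$, for a function $\delta:\Pow(T)^2\to\Pow(T)$ that is determined by $T$ and inspects only the variables and the terms $a\top$ in its first argument. Indeed, we decide whether $u\in\delta(p,r)$ by recursion on $u$. Variables and terms $a\top$ are looked up in $p$, and Boolean operations are evaluated as usual. For $(M^*v)_q$ we use~\eqref{eq:system}, looking up the components under $\nxt$ in $r$.
\item[(c)] If $y$ and $z$ agree on $[0,j)$ and $\tau_j(y)=\tau_j(z)$, then $t(y)$ and $t(z)$ agree on $[0,j)$. This follows from (b), by downward induction from $j$.
\end{enumerate}
For $j\in\omega$, let $x^j$ be the least set $y$ such that
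\begin{equation}\label{eq:closure}
x\subseteq y\qquad\text{and}\qquad t(y)\cap[0,j)\subseteq y ,
\end{equation}
which exists by monotonicity. Put $J(x):=\bigcup_jx^j$. By minimality, we have $x\subseteq x^j\subseteq x\cup[0,j)$ and $x^j\subseteq x^{j+1}$, and $x\subseteq L$ implies $J(x)\subseteq L$.

\medskip
\emph{Step 1: $J$ is given by a term.}
For $i<j$ with $i\notin x$, we have
\[
i\in x^j\iff i\in t(x^j\setminus\{i\}).
\]
Here $\Leftarrow$ holds by monotonicity. Conversely, if the right side fails, then $x^j\setminus\{i\}$ also satisfies~\eqref{eq:closure}, so $i\notin x^j$. By (a) and (b), the right side says that $t\in\delta(\tau_i(x),\tau_{i+1}(x^j))$. Accordingly, define
\[
d(p,r):=\begin{cases}\delta(p\cup\{X\},r)&\text{if }t\in\delta(p,r),\\ \delta(p,r)&\text{otherwise.}\end{cases}
\]
The two cases coincide when $X\in p$. So, whether or not $i\in x$, we obtain
\[
\tau_j(x^j)=\tau_j(x),\qquad\tau_i(x^j)=d(\tau_i(x),\tau_{i+1}(x^j))\quad\text{for }i<j .
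\]
This recursion is described by a linear system indexed by $\Pow(T)$. Put
\[
v_q:=\bigcap_{u\in q}u\ \cap\bigcap_{u\in T\setminus q}\neg u,
\qquad
M_{qr}:=\sum_{p\,:\,d(p,r)=q}v_p .
\]
When $X$ has value $x$, position $k$ is in $v_q$ just when $q=\tau_k(x)$, and it is in $M_{qr}$ just when $q=d(\tau_k(x),r)$. By~\eqref{eq:path}, therefore, $i\in(M^*v)_q$ if and only if $q=\tau_i(x^j)$ for some $j\geq i$. Since the sets $x^j$ increase, $J(x)$ is the value of the term $\sum_{q\ni X}(M^*v)_q$.

\medskip
\emph{Step 2: $L=J^N(\emptyset)$, where $N:=2^{|T|}$.}
Put $x_k:=J^k(\emptyset)$, so that $x_0\subseteq x_1\subseteq\dots\subseteq L$. For each position $j$, two of the $N+1$ types $\tau_j(x_0),\dots,\tau_j(x_N)$ are equal. So there are $k<l\leq N$ such that $\tau_j(x_k)=\tau_j(x_l)$ for infinitely many $j$. For any such $j$, put
\[
y:=(x_{k+1}\cap[0,j))\cup(x_k\cap[j,\infty)),\qquad
z:=(x_{k+1}\cap[0,j))\cup(x_l\cap[j,\infty)).
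\]
By (a) we have $\tau_j(y)=\tau_j(z)$, so by (c) the sets $t(y)$ and $t(z)$ agree on $[0,j)$. Now $x_{k+1}\subseteq z$, because $k<l$. Also $y\setminus x_k$ is a finite subset of $J(x_k)$, so $y\subseteq(x_k)^n$ for some $n\geq j$. By monotonicity and~\eqref{eq:closure},
\[
t(x_{k+1})\cap[0,j)\ \subseteq\ t(z)\cap[0,j)\ =\ t(y)\cap[0,j)\ \subseteq\ (x_k)^n\ \subseteq\ x_{k+1}.
\]
As $j$ can be arbitrarily large, $t(x_{k+1})\subseteq x_{k+1}$. Hence $L\subseteq x_{k+1}\subseteq x_N\subseteq L$.

\medskip
We may thus take for $s$ the $N$-fold composite of the term from Step 1, applied to $0$.
\end{proof}

\begin{example}[One round is not enough]
Write $\Box X$ for the term $\neg y$, where $y$ is the least solution of $y=\neg X+\nxt y$. It says that $X$ is true from now on. Consider $t(X)=a\top+bX+c\,\Box X$ on the word $c\,ba\,bba\,bbba\cdots$. No finite iterate $t^n(\emptyset)$ contains position $0$. The first round gives $J(\emptyset)=\omega\setminus\{0\}$, and the second gives the least fixed point $\omega$.
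\end{example}

\subsection{Elimination and completeness}

It remains to combine the two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:elim}]
We proceed by induction on $e$.
\begin{itemize}
\item Variables, $+$ and $\cap$ are immediate, and we put $(af)^\dagger:=a\top\cap\nxt f^\dagger$.
\item Let $e=\mu Xf(X)$ and put $t:=f^\dagger$. By the induction hypothesis, $t$ agrees with $f$ in every Boolean model, and so it is monotone in $X$ in every word model. Let $s$ be given by Lemma~\ref{lem:lfp}. Then
\[
t(s)\leq s\qquad\text{and}\qquad t(X)\leq X\implies s\leq X
\]
hold in every word model. By Lemma~\ref{lem:transfer} they hold in every Boolean model, where they say that $s$ is the least prefixed point of $f$. So we put $e^\dagger:=s$.
\item Let $e=\nu Xf(X)$. Apply the same argument to the monotone term $\neg f^\dagger(\neg X)$, obtaining a term $s$ for its least prefixed point in every Boolean model. Then $\neg s$ is the greatest postfixed point of $f$, and we put $e^\dagger:=\neg s$.\qedhere
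\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Soundness is Proposition~\ref{prop:sound}, applied to $\Lang$. For completeness:
\[
\begin{array}[b]{r@{\ \implies\ }ll}
\Lang(e)=\Lang(f)& e=f\text{ holds in all word models}&\text{by Proposition~\ref{prop:words}}\\
& e^\dagger=f^\dagger\text{ holds in all word models}&\text{by Theorem~\ref{thm:elim}}\\
& e^\dagger=f^\dagger\text{ holds in }\Init&\text{by Lemma~\ref{lem:transfer}}\\
& e=f\text{ holds in }\Init&\text{by Theorem~\ref{thm:elim}}\\
& \RLL\vdash e=f&\text{by Proposition~\ref{prop:initial}.}
\end{array}\qedhere
\]
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

We close with three comments on the scope of the argument.

\subsection{Open expressions}

As in~\cite{DD25}, where $\Lang(e)$ is defined for closed $e$, Theorem~\ref{thm:main} concerns closed expressions. This is necessary. The equation $\nu Y(aY)\cap X=\nu Y(aY)\cap aX$ is true of every language $X$. However, it fails in $\Word_{a^\omega}$ at $X=\{0\}$, so it is unprovable by Proposition~\ref{prop:sound}. What our proof does give for open expressions is that word models and Boolean models satisfy the same equations, and the same implications between two equations.

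\subsection{The linear-time \texorpdfstring{$\mu$}{mu}-calculus}

Kaivola's theorem follows in the same way. Take a one-letter alphabet and read its letter as $\nxt$. The formulas of $\muLTL$, modulo provable equivalence, then form a Boolean model. A formula in negation normal form has the shape $e(\vec P,\neg\vec P)$ for an expression $e$. If it is valid, then $e^\dagger(\vec P,\neg\vec P)=\top$ holds in the unique word model. By Lemma~\ref{lem:transfer} and Theorem~\ref{thm:elim}, the formula is provable.

\subsection{Limits of the method}

Each elimination of a fixed point costs at least an exponential, so our construction gives no elementary bound on the size of $e^\dagger$. The method is also specific to linear time. Over trees the alternation hierarchy is strict~\cite{Bra98}, so nested fixed points cannot be reduced to linear systems there.

\end{document}
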